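\documentclass[reqno,a4paper]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\theoremstyle{definition}
\newtheorem{defn}{Definition}

\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\IC}{\mathbb C}
\newcommand{\IH}{\mathbb H}
\newcommand{\IP}{\mathbb P}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\ellip}{\mathrm{Ell}}
\newcommand{\Sym}{\mathrm S}
\newcommand{\Tang}{\mathcal T}
\newcommand{\one}{\mathbf 1}

\title[Hook lengths and generalised Kummer varieties]
{Hook Lengths and the Elliptic Genus of Generalised Kummer Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Nieper-Wi\ss kirchen (\cite{nieper}) proved that the generalised Kummer
  variety $A^{[[n]]}$ has elliptic genus
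  \begin{gather*}
    \ellip(A^{[[n]]}) = n^4 \psi^{-2} \cdot \left(\psi^2|_{-2} V(n)\right),
  \end{gather*}
  where $\psi^2$ is the standard weak Jacobi form of weight $-2$ and index $1$
  and $V(n)$ is a Hecke operator. His proof rests on the McKay correspondence
  of Borisov and Libgober. We give a short proof that needs neither this
  correspondence nor the product formula for Hilbert schemes. Macdonald's
  identity of type $A$ shows that the coefficient of $q^m$ in
  $n^{-4} \psi^2 \ellip(A^{[[n]]})$ is symmetric in $m$ and $n$, and the
  formula follows by induction on $n$.
\end{abstract}

\maketitle

\section{Introduction}

The elliptic genus of a compact complex manifold is a series in two variables
$q$ and $y$ whose term of order zero in $q$ is essentially the
$\chi_y$-genus. When the first Chern class vanishes, it is a weak Jacobi form
(\cite{borisov00}, \cite{gritsenko99}). This applies to Beauville's
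generalised Kummer varieties $A^{[[n]]}$ (\cite{beauville83}). Their
$\chi_y$-genera were found by G\"ottsche and Soergel (\cite{goettsche93}). The
formula for their elliptic genera was predicted by Kawai and Yoshioka
(\cite{kawai00}) and proved by Nieper-Wi\ss kirchen (\cite{nieper}).

The proof in~\cite{nieper} passes to Hilbert schemes of points by means
of~\cite{kummer} and then quotes the product formula of Dijkgraaf, Moore,
Verlinde and Verlinde (\cite{dijkgraaf97}). The difficulty lies in that
formula. Borisov and Libgober obtained it from their McKay correspondence for
elliptic genera (\cite{borisov03}, \cite{borisov05}), which requires orbifold
elliptic classes of log-terminal pairs, the weak factorisation theorem,
equivariant toroidalisation and a push-forward formula for toroidal
morphisms. As far as we know, every earlier derivation of the formula for
$A^{[[n]]}$ depends on some form of this correspondence.

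Here we prove the formula, for all $n$, without any of these tools. There are
three steps. First, $n^{-4} \psi^2 \ellip(A^{[[n]]})$ is a limit of the
coefficient of $p^n$ in the logarithm of an explicit sum $Z$ over partitions
(Proposition~\ref{prop:limit}). Second, Macdonald's identity turns
specialisations of $Z$ into double sums that are visibly symmetric in $p$ and
$q$ (Proposition~\ref{prop:sym}). Third, by this symmetry the first $n$
coefficients of the $n$-th Jacobi form are known by induction, and they
determine it (Lemma~\ref{lem:vanish}). Apart from textbook facts on Jacobi
forms, partitions, Hilbert schemes and fixed points, we quote two results. One
is the universality theorem of Ellingsrud, G\"ottsche and Lehn
(\cite{lehn01}), which holds for any genus and is also used in~\cite{nieper}.
The other is Macdonald's identity (\cite{macdonald72}).

Several of the ideas are borrowed. The covering argument in the first step
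comes from~\cite{britze01} and~\cite{kummer}; we give it in full. The series
$Z$ was studied in~\cite{hollowood08} and~\cite{li06}, and its symmetry is
known: it can be read off from Waelder's equivariant version of the product
formula (\cite{waelder08}), and it is present in the description of $Z$ by the
topological vertex (\cite{hollowood08}, \cite{bryan21}). Specialising a hook
length sum to cores, applying Macdonald's identity and interpolating is the
method by which Han (\cite{han10}) and Dehaye and Han (\cite{dehaye11})
treated the case $q = 0$, and Lemma~\ref{lem:cores} is a case of the multiset
hook length formula of~\cite{dehaye11}. The induction in the third step is the
one Aoki used for Fourier--Jacobi expansions of Siegel modular forms
(\cite{aoki00}). Our contribution is to apply Macdonald's identity in the
variable $q$ rather than $p$, and to observe that the resulting symmetry can
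replace the McKay correspondence.

As to notation, divisors of integers are always taken to be positive, and
limits of formal series are taken coefficient by coefficient.

\section{Elliptic genera and Jacobi forms}

\subsection{The elliptic genus with values in a line bundle}

For $(z, \tau) \in \IC \times \IH$ put $y^{1/2} = e^{\pi i z}$ and
$q = e^{2 \pi i \tau}$. We work with the products
\begin{gather*}
  \Theta(u) := (u^{1/2} - u^{-1/2}) \prod_{k = 1}^\infty
  (1 - q^k u)(1 - q^k u^{-1}),
  \qquad
  \psi := - \Theta(y) \prod_{k = 1}^\infty (1 - q^k)^{-2}.
\end{gather*}
The argument of $\Theta$ will be a monomial in variables whose square roots
have been fixed. Thus $\Theta(1) = 0$ and $\Theta(u^{-1}) = - \Theta(u)$. In
terms of Jacobi's theta function,
$\psi = 2 \pi i \, \vartheta(-z, \tau) / \vartheta'(0, \tau)$.

\begin{defn}
  Let $M$ be a compact complex manifold of dimension $d$ with tangent bundle
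  $\Tang$, and let
  \begin{gather*}
    \mathcal E_M := y^{-d/2} \bigotimes_{k = 1}^\infty \left(
      \Lambda_{-y q^{k - 1}} \Tang^* \otimes \Lambda_{-y^{-1} q^k} \Tang
      \otimes \Sym_{q^k} \Tang^* \otimes \Sym_{q^k} \Tang \right).
  \end{gather*}
  For a line bundle $L$ on $M$ we put
  $\ellip(M, L) := \chi(M, \mathcal E_M \otimes L)$. The \emph{elliptic genus}
  of $M$ is $\ellip(M) := \ellip(M, \mathcal O_M)$.
\end{defn}

In terms of the Chern roots $x_i$ of $M$, the Riemann--Roch theorem reads
\begin{gather}
  \label{equ:hrr}
  \ellip(M, L) = \int_M e^{c_1(L)} \prod_i f(x_i),
  \qquad f(x) := x \frac{\Theta(y e^{-x})}{\Theta(e^{-x})} = \psi + O(x).
\end{gather}
Suppose that $M$ is projective and that a torus $T$ acts on $M$ and $L$, with
finitely many fixed points in $M$. Taking characters instead of dimensions of
the cohomology groups gives a series $\ellip_T(M, L)$. Its coefficients are
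Laurent polynomials on $T$, and its value at $1 \in T$ is $\ellip(M, L)$. The
holomorphic Lefschetz formula (\cite{atiyah68}) states that
\begin{gather}
  \label{equ:lefschetz}
  \ellip_T(M, L) = \sum_{P \in M^T} L_P \prod_u \frac{\Theta(y u)}{\Theta(u)},
\end{gather}
where $L_P$ is the character of the fibre of $L$ at $P$ and $u$ runs through
the $d$ characters of the cotangent space at $P$.

\subsection{Some facts on weak Jacobi forms}

Let $J_{k, r}$ be the space of weak Jacobi forms of weight $k$ and index $r$
in the sense of~\cite[\S 9]{ez85}. Weights and indices add under
multiplication. We recall three standard facts.
\begin{enumerate}
\item[(a)] The function $\psi^2 = (y - 2 + y^{-1}) + O(q)$ lies in $J_{-2, 1}$
  (\cite[\S 9]{ez85}).
\item[(b)] If $M$ has dimension $2r$ and $c_1(M) = 0$, then
  $\ellip(M) \in J_{0, r}$ (\cite{borisov00}, \cite{gritsenko99}).
\item[(c)] For $n \geq 1$ the Hecke operator $V(n)$ maps $J_{k, r}$ to
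  $J_{k, nr}$ (\cite[\S 4]{ez85}). It sends
  $\phi = \sum_{m \geq 0} \phi_m(y) q^m$ to
  \begin{gather}
    \label{equ:hecke}
    \phi|_k V(n) = \sum_{m = 0}^\infty q^m \sum_{a \mid \gcd(n, m)} a^{k - 1}
    \phi_{nm/a^2}(y^a).
  \end{gather}
\end{enumerate}

\begin{lem}
  \label{lem:vanish}
  If $n \geq 1$ and $\phi \in J_{-2, n}$ satisfies $\phi = O(q^n)$, then
  $\phi = 0$.
\end{lem}

\begin{proof}
  Otherwise write $\phi = g(\tau) z^j + O(z^{j + 1})$ with $g \neq 0$. When
  $g(\tau) \neq 0$, the function $z \mapsto \phi(z, \tau)$ has exactly $2n$
  zeros modulo $\IZ + \tau \IZ$, counted with multiplicity
  (\cite[Theorem~1.2]{ez85}). Hence $j \leq 2n$. Comparing the coefficients of
  $z^j$ in the modular transformation law of $\phi$ shows that $g$ is a
  modular form of weight $j - 2$ for $\mathrm{SL}_2(\IZ)$. As $g = O(q^n)$,
  the valence formula gives $12 n \leq j - 2$, a contradiction.
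\end{proof}

\section{Hilbert schemes and generalised Kummer varieties}

\subsection{Definitions and universality}

Let $X$ be a smooth complex projective surface and $X^{[n]}$ its Hilbert
scheme of $n$ points. For a line bundle $L$ on $X$, the bundle
$L^{\boxtimes n}$ descends to the $n$-th symmetric product of $X$. We write
$L_n$ for the pull-back of the descended bundle to $X^{[n]}$, and set
\begin{gather*}
  H(X, L) := \ln \sum_{n = 0}^\infty \ellip(X^{[n]}, L_n) \, p^n.
\end{gather*}

\begin{thm}[Ellingsrud, G\"ottsche, Lehn]
  \label{thm:egl}
  There are power series $\alpha = \sum_{n \geq 1} \alpha_n p^n$, $\beta$,
  $\gamma$ and $\delta$ in $p$, independent of $X$ and $L$, such that
  \begin{gather*}
    H(X, L) = \tfrac 1 2 c_1(L)^2 \, \alpha + c_1(L) c_1(X) \, \beta
    + c_1(X)^2 \, \gamma + c_2(X) \, \delta.
  \end{gather*}
\end{thm}

\begin{proof}
  This is \cite[Theorem~4.2]{lehn01} for the class $L - \mathcal O_X$ and the
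  multiplicative function $\mathrm{ch} \circ \det$. It is stated there for an
  arbitrary $f \in \IQ[[x]]$ in place of the series in~\eqref{equ:hrr}. Each
  coefficient of $H(X, L)$ is a polynomial in the coefficients of $f$, so the
  statement holds over any $\IQ$-algebra.
\end{proof}

\begin{defn}
  For an abelian surface $A$ and $n \geq 1$, the \emph{generalised Kummer
    variety} $A^{[[n]]}$ is the zero fibre of the map $A^{[n]} \to A$ that
  adds up the points of a subscheme with their multiplicities.
\end{defn}

By~\cite{beauville83}, $A^{[[n]]}$ is a simply connected holomorphic
symplectic manifold of dimension $2(n - 1)$. Translation of subschemes defines
a map
\begin{gather*}
  \nu \colon A \times A^{[[n]]} \to A^{[n]}.
\end{gather*}
It is a base change of the multiplication by $n$ on $A$, and therefore an
unramified covering of degree $n^4$.

\subsection{Reduction to a sum over partitions}

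A box of a partition $\lambda$ with arm length $a$ and leg length $l$ has hook
length $a + l + 1$. Let $\mathcal H(\lambda)$ be the multiset of the
$|\lambda|$ hook lengths of $\lambda$. Summing over all partitions, we define
\begin{gather}
  \label{equ:z}
  Z := \sum_\lambda p^{|\lambda|} \prod_{h \in \mathcal H(\lambda)}
  \frac{\Theta(t^h y) \, \Theta(t^h y^{-1})}{\Theta(t^h)^2}
  \in \IQ(t)[y^{\pm 1}][[p, q]].
\end{gather}

\begin{prop}
  \label{prop:limit}
  We have
  \begin{gather*}
    \sum_{n = 1}^\infty n^{-4} \psi^2 \ellip(A^{[[n]]}) \, p^n
    = \lim_{t \to 1} (1 - t)(1 - t^{-1}) \ln Z.
  \end{gather*}
\end{prop}

\begin{proof}
  We compute $\alpha_n$ on two different surfaces.

  First let $L$ be an ample line bundle on $A$. The restriction of $\nu^* L_n$
  to a slice $A \times \{\xi\}$ is a tensor product of $n$ translates of $L$.
  Since $A^{[[n]]}$ is simply connected, the K\"unneth formula gives
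  $\nu^* c_1(L_n) = n c_1(L) + b$ for some class $b$ on $A^{[[n]]}$. The
  tangent bundle of $A$ is trivial, so~\eqref{equ:hrr} yields, for
  $k \in \IZ$,
  \begin{gather*}
    n^4 \, \ellip(A^{[n]}, (L^k)_n)
    = \psi^2 \, \frac{k^2 n^2 c_1(L)^2} 2
    \int_{A^{[[n]]}} e^{k b} \prod_i f(x_i).
  \end{gather*}
  By Theorem~\ref{thm:egl}, $\ellip(A^{[n]}, (L^k)_n)$ is also the coefficient
  of $p^n$ in $\exp(\frac 1 2 k^2 c_1(L)^2 \alpha)$. Both expressions are
  polynomials in $k$, and the coefficients of $k^2$ give
  \begin{gather}
    \label{equ:alpha1}
    \alpha_n = n^{-2} \psi^2 \ellip(A^{[[n]]}).
  \end{gather}

  Next let $T = (\IC^*)^2$ act on $\IC^2 \subset X := \IP^1 \times \IP^1$ so
  that the coordinate functions have characters $t_1$ and $t_2$. The invariant
  finite subschemes of $\IC^2$ are given by monomial ideals and are indexed by
  partitions $\lambda$. The cotangent space of the Hilbert scheme at $\lambda$
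  has the two characters $u = t_1^{l + 1} t_2^{-a}$ and
  $u = t_1^{-l} t_2^{a + 1}$ for each box of $\lambda$ (\cite{ellings87},
  \cite[Chapter~5]{nakajima99}). Define $F_n$ by
  \begin{gather*}
    \sum_{n = 1}^\infty F_n(t_1, t_2) \, p^n
    := \ln \sum_\lambda p^{|\lambda|} \prod_u \frac{\Theta(y u)}{\Theta(u)}.
  \end{gather*}
  At $(t_1, t_2) = (t, t^{-1})$ the characters become $t^{\pm h}$ with
  $h \in \mathcal H(\lambda)$, so this series specialises to $\ln Z$.

  For a $T$-linearised line bundle $L$ on $X$, define $H_T(L)$ like $H(X, L)$,
  with $\ellip_T$ in place of $\ellip$. A fixed point of $X^{[n]}$ consists of
  a partition $\lambda_P$ for each of the four fixed points $P$ of $X$, and
  the fibre of $L_n$ there has character $\prod_P L_P^{|\lambda_P|}$. The
  generating series of the sums~\eqref{equ:lefschetz} is thus a product of
  four factors, and
  \begin{gather*}
    H_T(L) = \sum_{n = 1}^\infty p^n \sum_{P \in X^T} L_P^n \,
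    F_n(t_1^{\pm 1}, t_2^{\pm 1}).
  \end{gather*}
  The signs depend on $P$, and both are positive at the origin. Let $I$ and
  $I'$ be the ideal sheaves of the lines $\{0\} \times \IP^1$ and
  $\IP^1 \times \{0\}$. Then $I_P = t_1$ if $P$ lies on the first line and
  $I_P = 1$ otherwise, and likewise for $I'$ and $t_2$. Hence only the origin
  contributes to
  \begin{gather*}
    H_T(\mathcal O_X) - H_T(I) - H_T(I') + H_T(I \otimes I')
    = \sum_{n = 1}^\infty (1 - t_1^n)(1 - t_2^n) F_n(t_1, t_2) \, p^n.
  \end{gather*}
  The coefficients of the left hand side are Laurent polynomials on $T$. By
  Theorem~\ref{thm:egl}, its value at $1 \in T$ is
  $c_1(I) c_1(I') \, \alpha = \alpha$. Therefore
  \begin{gather}
    \label{equ:alpha2}
    \begin{aligned}
      \alpha_n & = \lim_{t \to 1} (1 - t^n)(1 - t^{-n}) F_n(t, t^{-1}) \\
      & = n^2 \lim_{t \to 1} (1 - t)(1 - t^{-1}) F_n(t, t^{-1}).
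    \end{aligned}
  \end{gather}
  Equations~\eqref{equ:alpha1} and~\eqref{equ:alpha2} together give the claim.
\end{proof}

\section{Calculation of the elliptic genera}

Fix an odd integer $N \geq 3$ and define $\rho \in \IZ^N$ by
$\rho_i := \frac{N + 1} 2 - i$. Let $W$ be the set of all $v \in \IZ^N$ whose
entries have sum zero and are pairwise incongruent modulo $N$. For $v \in W$
there is a unique permutation $\sigma$ with
$v_i \equiv \rho_{\sigma(i)} \pmod N$ for all $i$. We put
\begin{gather*}
  \epsilon(v) := \operatorname{sgn} \sigma, \qquad
  Q(v) := \frac{v \cdot v - \rho \cdot \rho}{2N}, \qquad
  t^v := (t^{v_1}, \dots, t^{v_N}).
\end{gather*}

\begin{thm}[Macdonald]
  \label{thm:macdonald}
  We have
  \begin{align*}
    \Delta(u_1, \dots, u_N)
    & := \prod_{k = 1}^\infty (1 - q^k)^{N - 1} \prod_{i < j} \Theta(u_i / u_j)
    \\
    & \phantom{:}= \sum_{w \in W} \epsilon(w) \, q^{Q(w)}
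    u_1^{w_1} \cdots u_N^{w_N}.
  \end{align*}
\end{thm}

\begin{proof}
  This is the denominator identity for the affine root system of type
  $A_{N - 1}$, proved in~\cite{macdonald72}.
\end{proof}

\begin{rmk}
  Up to a factor depending only on $q$, the identity is an instance of
  Liouville's theorem. Both sides are alternating, and both are multiplied by
  $q^{(1 - N)/2} u_1^{-N} u_1 \cdots u_N$ under $u_1 \mapsto q u_1$. So the
  sum divided by the product is holomorphic on the compact manifold
  $(\IC^* / q^{\IZ})^N$.
\end{rmk}

A partition is an \emph{$N$-core} if none of its hook lengths equals $N$. The
next lemma is due to Dehaye and Han (\cite{dehaye11}); we include a direct
proof.

\begin{lem}
  \label{lem:cores}
  There is a bijection $\lambda \mapsto v$ from the set of $N$-cores to the
  set of $v \in W$ with $v_1 > \dots > v_N$ such that $|\lambda| = Q(v)$ and
  \begin{gather}
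    \label{equ:cores}
    \prod_{h \in \mathcal H(\lambda)}
    \frac{\Theta(t^{h + N}) \, \Theta(t^{h - N})}{\Theta(t^h)^2}
    = \epsilon(v) \frac{\Delta(t^v)}{\Delta(t^\rho)}.
  \end{gather}
\end{lem}

\begin{proof}
  We use the usual encoding of a partition $\lambda$ by the set
  $S = \{\lambda_i + \frac{N + 1} 2 - i : i \geq 1\}$, and write $S_0$ for the
  set of the empty partition. The subsets of $\IZ$ that occur are those for
  which $S \setminus S_0$ and $S_0 \setminus S$ are finite and of equal size.
  For $d \in \IZ$ let
  \begin{gather*}
    \mu(d) := \#\{s \in S : s - d \notin S\}.
  \end{gather*}
  For $d > 0$ this is the number of boxes of hook length $d$. Moreover
  $\mu(-d) = \mu(d) + d$, because each residue class modulo $d$, traversed
  upwards, leaves $S$ once more often than it enters $S$.

  \emph{The bijection.} The partition is an $N$-core if and only if
  $S - N \subset S$. This means that
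  $S = \bigcup_i \{v_i, v_i - N, v_i - 2N, \dots\}$ for integers
  $v_1 > \dots > v_N$ that are pairwise incongruent modulo $N$. Write
  $v_i = \rho_{\sigma(i)} + N k_i$. For any set of this form,
  $\#(S \setminus S_0) - \#(S_0 \setminus S) = \sum k_i = \frac 1 N \sum v_i$.
  So it comes from a partition exactly when $v \in W$.

  \emph{The product up to sign.} With $S' := \IZ \setminus S$, the indicator
  function of $\{v_1, \dots, v_N\}$ is
  $\one_S(s) - \one_S(s + N) = \one_{S'}(s + N) - \one_{S'}(s)$. For $d > 0$
  the number of pairs $(i, j)$ with $v_i - v_j = d$ is therefore
  \begin{align*}
    & \sum_{s \in \IZ} \bigl(\one_S(s) - \one_S(s + N)\bigr)
    \bigl(\one_{S'}(s - d + N) - \one_{S'}(s - d)\bigr) \\
    & \qquad = \mu(d + N) + \mu(d - N) - 2 \mu(d) \\
    & \qquad = \mu(d + N) + \mu(|d - N|) - 2 \mu(d) + \max(N - d, 0).
  \end{align*}
  In the last line, the first two terms count how often $d$ occurs among the
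  numbers $h + N$ and $|h - N|$ with $h \in \mathcal H(\lambda)$, and the
  last term counts the pairs with $\rho_i - \rho_j = d$. Hence, for any map
  $g$ from the positive integers to an abelian group,
  \begin{gather*}
    \sum_{h \in \mathcal H(\lambda)} \bigl(g(h + N) + g(|h - N|) - 2 g(h)\bigr)
    = \sum_{i < j} \bigl(g(v_i - v_j) - g(\rho_i - \rho_j)\bigr).
  \end{gather*}
  The choice $g(d) = d^2$ gives
  $2 N^2 |\lambda| = N (v \cdot v - \rho \cdot \rho)$, that is,
  $|\lambda| = Q(v)$. The choice $g(d) = \Theta(t^d)$, with the group written
  multiplicatively, gives~\eqref{equ:cores} with $(-1)^c$ in place of
  $\epsilon(v)$, where $c$ is the number of boxes with $h < N$.

  \emph{The sign.} The number $c$ counts the pairs $(s, s') \in S \times S'$
  with $0 < s - s' < N$. Such a pair with $s \equiv v_i$ and $s' \equiv v_j$
  modulo $N$ is determined by $s'$, which can be any member of its residue
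  class with $v_j < s' < v_i$. Thus
  \begin{gather*}
    c = \sum_{i < j} \left\lfloor \frac{v_i - v_j} N \right\rfloor
    = \sum_{i < j} (k_i - k_j) - \#\{i < j : \sigma(i) > \sigma(j)\}.
  \end{gather*}
  Modulo $2$ we have $\sum_{i < j} (k_i - k_j) \equiv (N - 1) \sum k_i = 0$,
  so $(-1)^c = \epsilon(v)$.
\end{proof}

The same set $W$ indexes the powers of $q$ in Theorem~\ref{thm:macdonald} and
the powers of $p$ in Lemma~\ref{lem:cores}. This is the reason for the
following symmetry.

\begin{prop}
  \label{prop:sym}
  Write $\ln Z = \sum_{n \geq 1} \sum_{m \geq 0} F_{n, m} \, p^n q^m$, and for
  $m \geq 1$ put
  \begin{gather*}
    F_{0, m} := \sum_{a \mid m} \frac 1 a
    \left(1 - \frac{y^a - 2 + y^{-a}}{t^a - 2 + t^{-a}}\right).
  \end{gather*}
  Then $F_{n, m} = F_{m, n}$ for all $n \geq 1$ and $m \geq 0$.
\end{prop}

\begin{proof}
  The $F_{n, m}$ are Laurent polynomials in $y$ over the field $\IQ(t)$. So it
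  suffices to prove the claim at $y = t^N$ for every odd $N \geq 3$. There
  only $N$-cores contribute to~\eqref{equ:z}, since $\Theta(1) = 0$. Neither
  $Q(v)$ nor $\epsilon(v) \Delta(t^v)$ changes when the entries of $v$ are
  permuted. Hence Lemma~\ref{lem:cores} and Theorem~\ref{thm:macdonald} give
  \begin{gather}
    \label{equ:double}
    \begin{aligned}
      N! \, \Delta(t^\rho) \, Z
      & = \sum_{v \in W} \epsilon(v) \, p^{Q(v)} \Delta(t^v) \\
      & = \sum_{v, w \in W} \epsilon(v) \epsilon(w) \,
      p^{Q(v)} q^{Q(w)} \, t^{v \cdot w},
    \end{aligned}
  \end{gather}
  which is symmetric in $p$ and $q$. From
  $\sum_{i, j = 1}^N t^{a(i - j)} = (y^a - 2 + y^{-a}) / (t^a - 2 + t^{-a})$
  we get
  \begin{gather*}
    \ln \frac{\Delta(t^\rho)}{\Delta(t^\rho)|_{q = 0}}
    = \ln \prod_{k = 1}^\infty
    \frac{\prod_{i, j = 1}^N (1 - q^k t^{i - j})}{1 - q^k}
    = \sum_{m = 1}^\infty F_{0, m} \, q^m.
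  \end{gather*}
  So dividing~\eqref{equ:double} by its constant term and taking the logarithm
  produces the series $\sum_{(n, m) \neq (0, 0)} F_{n, m} \, p^n q^m$, which
  must then be symmetric as well.
\end{proof}

We are ready for the main theorem.

\begin{thm}[Nieper-Wi\ss kirchen (\cite{nieper})]
  \label{thm:main}
  For every abelian surface $A$ and every $n \geq 1$,
  \begin{gather*}
    \ellip(A^{[[n]]}) = n^4 \psi^{-2} \cdot \left(\psi^2|_{-2} V(n)\right).
  \end{gather*}
  In particular, $\psi^{-2} \left(\psi^2|_{-2} V(n)\right)$ lies in
  $J_{0, n - 1}$.
\end{thm}

\begin{proof}
  By (a), (b) and (c), the difference
  \begin{gather*}
    D_n := n^{-4} \psi^2 \ellip(A^{[[n]]}) - \psi^2|_{-2} V(n)
    = \sum_{m = 0}^\infty D_{n, m} \, q^m
  \end{gather*}
  lies in $J_{-2, n}$. Write $\psi^2 = \sum_m \phi_m(y) q^m$.
  Proposition~\ref{prop:limit} and~\eqref{equ:hecke} give
  \begin{gather*}
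    D_{n, m} = \lim_{t \to 1} (1 - t)(1 - t^{-1}) F_{n, m}
    - \sum_{a \mid \gcd(n, m)} a^{-3} \phi_{nm/a^2}(y^a).
  \end{gather*}
  By Proposition~\ref{prop:sym} we have $D_{n, m} = D_{m, n}$ for
  $m, n \geq 1$. We also have $D_{n, 0} = 0$, because $F_{n, 0} = F_{0, n}$
  and
  \begin{gather*}
    \lim_{t \to 1} (1 - t)(1 - t^{-1}) F_{0, n}
    = \sum_{a \mid n} a^{-3} (y^a - 2 + y^{-a})
    = \sum_{a \mid n} a^{-3} \phi_0(y^a).
  \end{gather*}
  Now let $n \geq 1$ and assume that $D_m = 0$ for $1 \leq m < n$. Then
  $D_{n, m} = 0$ for $0 \leq m < n$, so $D_n = 0$ by Lemma~\ref{lem:vanish}.
  This proves the formula by induction, and the last assertion follows
  from~(b).
\end{proof}

The $\chi_y$-genus was not an input to the proof, so we recover it as well.

\begin{cor}[G\"ottsche, Soergel (\cite{goettsche93})]
  For every $n \geq 1$,
  \begin{gather*}
    \chi_{-y}(A^{[[n]]}) = n^4 y^{n - 1} \sum_{a \mid n} a^{-3} \,
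    \frac{y^a - 2 + y^{-a}}{y - 2 + y^{-1}}.
  \end{gather*}
\end{cor}

\begin{proof}
  Put $q = 0$ in Theorem~\ref{thm:main}, and use that
  $\chi_{-y}(M) = y^{d/2} \ellip(M)|_{q = 0}$ for $M$ of dimension $d$.
\end{proof}

\end{document}
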